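\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem*{theor}{Theorem}
\newtheorem*{ccor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\overline{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\p}{\mathfrak p}
\newcommand{\tg}{\mathsf t}
\newcommand{\ug}{\mathsf u}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hol}{hol}

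\title{Algebraic monodromy of Artin groups of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Marin constructed rational morphisms from the dihedral Artin groups to their algebras of infinitesimal braids. We solve the same existence problem for all Coxeter systems of finite rank. For an infinite Coxeter group the target has three natural forms. For one of them, rational morphisms always exist. For each of the other two, we determine exactly the Coxeter diagrams for which they exist.

\medskip
\noindent{\bf MSC 2020.} 20F36, 20F55, 14F35.\\
{\bf Keywords.} Artin groups, monodromy, associators, holonomy Lie algebras.

\setcounter{section}{-1}
\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $(m_{ss'})$. Let $B$ be its Artin group, with generators $\sigma_s$, and let $P$ be the kernel of $\pi:B\to W$. We do not assume that $W$ is finite. Let $R$ be the set of reflections, and $\alpha_r$ the positive root of $r\in R$. A \emph{pencil} is the set of all reflections whose roots lie in a given plane spanned by two roots. The finite pencils are the sets of reflections of the finite parabolic subgroups of rank 2.

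Van der Lek \cite{LEK} identified $P$ with the fundamental group of the complement of the reflecting hyperplanes in the complexified open Tits cone. The hyperplanes of a pencil meet in this cone exactly when the pencil is finite. The holonomy Lie algebra $\g$ of this arrangement is defined over $\Q$ by generators $\tg_r$ ($r\in R$) of degree 1 and relations
\begin{equation}\label{rel}
\Big[\tg_r,\sum_{r'\in D}\tg_{r'}\Big]=0\qquad(r\in D),
\end{equation}
where $D$ runs over the finite pencils. The group $W$ permutes the generators. For a field $\kk$ of characteristic 0, let $\g(\kk)$ and $\mathfrak B(\kk)$ be the degree completions of $\g\otimes\kk$ and $\kk W\ltimes\mathsf U(\g\otimes\kk)$. For finite $W$, and with a view to representation theory, Marin \cite{MARIN} asked for morphisms $\kk B\to\mathfrak B(\kk)$ subject to the following condition.

\medskip
\noindent{\bf Fundamental condition.} The image of each $\sigma_s$ has the form $g_s\,s\,e^{\la_s\tg_s}g_s^{-1}$, with $\la_s\in\kk^\times$ and $g_s\in\exp\g(\kk)$.
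\medskip

These are the same as the group morphisms $B\to W\ltimes\exp\g(\kk)$ satisfying this condition. We call them \emph{fundamental morphisms} with values in $\g(\kk)$. In type $A_n$ they come from Drinfeld's rational associators \cite{DRIN}, and in type $B_n$ from the work of Enriquez \cite{ENR}. Their existence in type $I_2(m)$ is the main theorem of \cite{MARIN}. All three constructions start from the monodromy of the 1-form $\sum_r\tg_r\,d\log\alpha_r$.

When $W$ is infinite, this form is an infinite sum, and the infinite pencils contribute to its curvature. This suggests two other targets. For $F\subset R$, let $\g_F$ be the quotient of $\g$ by the relations $\tg_r=0$, $r\notin F$. If $F$ is finite, (\ref{rel}) makes sense in $\g_F$ for infinite pencils as well; let $\h_F$ be the quotient by these further relations. After completing in the degree we obtain
$$
\g(\kk)\longrightarrow\gb(\kk)=\varprojlim_{F\text{ finite}}\g_F(\kk)\longrightarrow\h(\kk)=\varprojlim_{F\text{ finite}}\h_F(\kk).
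$$
Thus $\gb(\kk)$ allows infinite sums in each degree, and $\h(\kk)$ imposes in addition the relations of the infinite pencils. The three Lie algebras coincide when $W$ is finite. Fundamental morphisms with values in $\gb(\kk)$ or $\h(\kk)$ are defined as above. The closest earlier work for infinite $W$ is that of Appel and Toledano Laredo \cite{ATL}. For Weyl groups of symmetrisable Kac--Moody algebras they construct the monodromy over $\C$, in a holonomy algebra of the same kind as $\h(\C)$.

Our result is stated in terms of the graph $\Gamma$ on $S$ in which $s\ne s'$ are joined when $m_{ss'}<\infty$. It should not be confused with the Coxeter \emph{diagram}, in which they are joined when $m_{ss'}\geq3$. For $A\subset S$ put
$$
\St(A)=\{v\in S\mid m_{uv}<\infty\text{ for all }u\in A\}.
$$
A \emph{block} is a nonempty clique of $\Gamma$ whose diagram is connected. We say that $(W,S)$ is \emph{separated} if, for every block $U$ and every $C\subset S\setminus\St(U)$ that is connected in $\Gamma$, some element of $U$ has no $\Gamma$-neighbour in $C$.

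\begin{theor}
Let $(W,S)$ be any Coxeter system of finite rank, and $\kk$ any field of characteristic $0$.
\begin{enumerate}
\item There is a fundamental morphism with values in $\h(\kk)$.
\item There is one with values in $\gb(\kk)$ if and only if $(W,S)$ is separated and every block is spherical or affine.
\item There is one with values in $\g(\kk)$, that is, a morphism $\kk B\to\mathfrak B(\kk)$ satisfying the fundamental condition, if and only if $(W,S)$ is separated and every block is spherical.
\end{enumerate}
Whenever such a morphism exists, it can be taken over $\Q$, with all $\la_s=1$.
\end{theor}

The statement of \cite{MARIN} therefore holds unchanged for all finite Coxeter groups and their graph products. It also holds whenever $\Gamma$ is chordal and its cliques are spherical (see \S\ref{nonsep}). For an irreducible affine group with $|S|\ge3$ it is false, but it becomes true once infinite sums are allowed. For the group of a compact hyperbolic polygon that is not right-angled, it is false even with infinite sums. So the additional relations in (1) cannot be omitted in general.

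In case (3) we also obtain a universal Vassiliev invariant of $B$ (\S\ref{vass}). For these groups, and in characteristic 0, this answers Question 6.2 of Godelle and Paris \cite{GP}. We do not study the injectivity of the morphisms.

The proof has three parts. Sections \ref{transc} and \ref{rat} treat (1) together with the spherical and affine groups. The behaviour of the monodromy near a face is a simple case of the analysis of De Concini and Procesi \cite{DCP}. The descent to $\Q$ uses Drinfeld's idea, also used in \cite{MARIN}, of replacing a morphism by its logarithmic derivative, which satisfies linear equations. For finite $W$ this is an equivariant form of the descent of formality \cite{SUL}; our main concern is with infinite groups. Section \ref{glue} glues the morphisms attached to the blocks. It relies on a combinatorial result, proved in the appendix and modelled on Dirac's theorem on simplicial vertices of chordal graphs \cite{DIRAC}. Section \ref{obs} shows that in all remaining cases a fundamental morphism would force a dihedral associator to be trivial in degree 2, which is impossible.

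\medskip
\noindent{\bf General conventions.}
As in \cite{MARIN}, $g\bullet x$ denotes conjugation and the actions induced by it. The words adjacent, clique, connected and path refer to $\Gamma$, unless the diagram is mentioned. We write $A-j$ for $A\setminus\{j\}$. The sign $\equiv$ means equality modulo terms of degree at least 3.

\section{Generalities}

\subsection{Definitions}\label{defs}

We use the following standard facts on Coxeter groups \cite{DAVIS,HUM}. The space $V=\bigoplus_s\R\alpha_s$ carries the form $(\alpha_s,\alpha_{s'})=-\cos(\pi/m_{ss'})$. For $A\subset S$, we denote by $W_A$, $B_A$, $P_A$, $R_A$, $V_A$ the objects attached to the subsystem $A$. The roots lying in $V_A$ are those of $W_A$. The subset $A$ is \emph{spherical} if $W_A$ is finite.

Let $H_r$ be the kernel of $\alpha_r$ in $V^*$ or in its complexification. Let $I\subset V^*$ be the interior of the Tits cone. It is convex, and the $H_r$ are locally finite in it. Our base point $x_0\in I$ is given by $\alpha_s(x_0)=1$ for all $s\in S$. For $r\neq r'$ the following are equivalent: $|(\alpha_r,\alpha_{r'})|<1$; the space $H_r\cap H_{r'}$ meets $I$; the pencil of $r$ and $r'$ is finite. We then say that $r$ and $r'$ \emph{cross}.

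The subset $A$ is \emph{affine} if its diagram is connected and of Euclidean type. The radical of $V_A$ is then spanned by a vector $\delta$ with positive coefficients. The group $W_A$ acts as a cocompact Euclidean reflection group on each hyperplane $\{\delta=c\}$, $c>0$, of $V_A^*$. Two of its reflections cross exactly when their mirrors are not parallel.

A minimal non-spherical clique $U$ has at least three elements and a connected diagram. By Lann\'er's theorem, either $U$ is affine, or $V_U$ has signature $(|U|-1,1)$ and $W_U$ acts on the hyperbolic space in $V_U^*$ with a compact simplex as chamber.

For $F\subset R$ put $M_F=(I+\mathrm iV^*)\setminus\bigcup_{r\in F}H_r$. By \cite{LEK}, $B=\pi_1(M_R/W)$ and $P=\pi_1(M_R,x_0)$. Each $b\in B$ is thus represented by a path $\gamma_b$ from $x_0$ to $\pi(b)x_0$, with $\gamma_{bb'}\simeq\gamma_b\cdot\pi(b)\gamma_{b'}$. The path $\gamma_{\sigma_s}$ follows the segment $[x_0,sx_0]$, except for a positive half-turn around $H_s$. The meridians of $H_r$ form one conjugacy class of $P$, which contains $b\bullet\sigma_s^2$ whenever $\pi(b)\bullet s=r$. The map $P\to\pi_1(M_F)$ is onto, and its kernel is generated by the meridians of the $H_r$, $r\notin F$.

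\subsection{Algebras of infinitesimal braids}\label{inf}

Let $p_F$ be the projection which kills the $\tg_r$ with $r\notin F$. It is equivariant for the stabiliser of $F$ in $W$, so it extends to the semidirect products with this stabiliser.

A pencil with two elements in $R_A$ is contained in $R_A$. Hence $\g^A:=\g_{R_A}$ is the holonomy Lie algebra of $(W_A,A)$, and $\tg_r\mapsto\tg_r$ maps each of the three completed Lie algebras of $W_A$ to the corresponding one of $W$. If $T$ is spherical, this identifies $\g^T(\kk)$ with a closed subalgebra of each of them, with retraction $p^T:=p_{R_T}$. The element $\sum_{r\in R_T}\tg_r$ is $W_T$-invariant and central in $\g^T$.

Suppose that $m_{ss'}=2$ for all $s\in A$ and $s'\in A'$. Then $\{r,r'\}$ is a pencil for all $r\in R_A$ and $r'\in R_{A'}$. Therefore $W_A$ and $\g^A$ commute with $W_{A'}$ and $\g^{A'}$.

\subsection{Completions of $P$}\label{compl}

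Until the end of Section \ref{rat} we treat two situations at once:
\begin{itemize}
\item $W$ is arbitrary, $E=V^*$ and $\lf_F=\h_F$;
\item $S$ is affine, $E=\{\delta=\delta(x_0)\}$ and $\lf_F=\g_F$.
\end{itemize}
In both, for finite $F$, $\lf_F$ is the usual holonomy Lie algebra of $X_F=E_\C\setminus\bigcup_{r\in F}H_r$. Put $\lf(\kk)=\varprojlim\lf_F(\kk)$. In the affine situation we rescale the paths $\gamma_b$ so that they lie in $E_\C$.

Let $\p_F(\kk)$ be the Malcev Lie algebra of $\pi_1(X_F,x_0)$ over $\kk$, and put $\p(\kk)=\varprojlim\p_F(\kk)$. Both $\p(\kk)$ and $\lf(\kk)$ are limits of finite-dimensional nilpotent Lie algebras defined over $\Q$, indexed by $F$ and by the nilpotency class. We call these the \emph{finite quotients}.

An element $b\in B$ with image $w$ gives isomorphisms $\pi_1(X_F)\to\pi_1(X_{w\bullet F})$, $\ell\mapsto\gamma_b\cdot w\ell\cdot\gamma_b^{-1}$. This defines an action of $B$ on $\p(\kk)$, which is defined over $\Q$. For spherical $T$, let $\p^T(\kk)$ be the closed subalgebra generated by the logarithms of the images of the elements of $P_T$. It is also defined over $\Q$.

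\section{The transcendental morphism}\label{transc}

\subsection{Monodromy}

The form $\Omega_F=\frac1{\mathrm i\pi}\sum_{r\in F}\tg_r\,d\log\alpha_r$ on $X_F$, with values in $\lf_F(\C)$, is integrable. Its Chen series $\hol(\gamma)=1+\int_\gamma\Omega_F+\int_\gamma\Omega_F\Omega_F+\cdots$ are grouplike, multiplicative in $\gamma$, and compatible as $F$ varies. Since $\hol(w\gamma)=w\bullet\hol(\gamma)$, we get a morphism
$$
\Phi:B\to W\ltimes\exp\lf(\C),\qquad\Phi(b)=\hol(\gamma_b)\,\pi(b).
$$
By the theorem of Chen and Kohno \cite{CHEN,KOHNO}, $\hol$ induces an isomorphism $\p_F(\C)\to\lf_F(\C)$. On associated graded algebras it sends a meridian of $H_r$ to $2\tg_r$, and so identifies $\gr\p_F(\Q)$ with $\lf_F$. We fix this identification. In the limit we obtain an isomorphism $\varphi:\p(\C)\to\lf(\C)$ such that $\varphi(b\bullet y)=\Phi(b)\bullet\varphi(y)$.

\subsection{Restriction to a spherical subset}

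Let $\Phi^T:B_T\to W_T\ltimes\exp\g^T(\C)$ be the morphism $\Phi$ of a spherical system $(W_T,T)$. In rank one, $\Phi^{\{s\}}(\sigma_s)=se^{\tg_s}$.

\begin{lemma}\label{face}
For every spherical $T\subset S$ there is $g_T\in\exp\lf(\C)$ such that $\Phi(b)=g_T\bullet\Phi^T(b)$ for all $b\in B_T$.
\end{lemma}

\begin{proof}
Choose $y\in E$ with $\alpha_s(y)=0$ for $s\in T$ and $\alpha_s(y)>0$ for $s\notin T$. Then $\alpha_r(y)>0$ for $r\notin R_T$. Identify $V_T^*$ with the span in $V^*$ of the forms $(\alpha_s,\cdot)$, $s\in T$. This is $W_T$-equivariant, and $y+V_T^*\subset E$. Let $z$ be the base point of $V_T^*$.

Let $b$ be a generator of $B_T$, represented by a path $\gamma$ in $V_T^*\otimes\C$. For small $\eps>0$, let $u_\eps$ be the holonomy from $x_0$ to $y+\eps z$ inside the fundamental chamber. Then
$$
\Phi(b)=u_\eps\bullet\Phi_\eps(b),\qquad\Phi_\eps(b)=\hol(y+\eps\gamma)\,\pi(b).
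$$
We work in a finite quotient of class $n$, with $F\supset R_T$ stable under $W_T$. For $r\notin R_T$, the pullback of $d\log\alpha_r$ by $y+\eps\gamma$ is $O(\eps)$. Hence $\Phi_\eps(b)=\Phi^T(b)+O(\eps)$.

Put $\theta=\frac1{\mathrm i\pi}\sum_{r\in R_T}\tg_r$. Differentiating in $\eps$ gives $u_\eps^{-1}u_\eps'=\theta/\eps+O(1)$. So $v_\eps=u_\eps\eps^{-\theta}$ satisfies $v_\eps^{-1}v_\eps'=O(|\log\eps|^n)$, and has a limit $g_T$ as $\eps\to0$. As $\theta$ commutes with $\Phi^T(b)$,
$$
\Phi(b)=v_\eps\bullet\big(\Phi^T(b)+O(\eps|\log\eps|^n)\big).
$$
Letting $\eps\to0$ gives the formula. The limits in the various finite quotients are compatible.
\end{proof}

\section{Existence of a rational morphism}\label{rat}

\subsection{Linearisation}

Let $\partial$ be the derivation which multiplies elements of degree $n$ by $n$. For $g\in\exp\lf(\kk)$ and $w\in W$ put $L(gw)=(\partial g)g^{-1}\in\lf(\kk)$. Since $L(e^x)=\partial x+\frac12[x,\partial x]+\cdots$, the equation $L(e^x)=y$ has a unique solution $x$, found degree by degree. It lies in $\g^T(\kk)$ if $y$ does. For $g,g'\in W\ltimes\exp\lf(\kk)$ we have
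\begin{equation}\label{L}
L(gg')=L(g)+g\bullet L(g'),\qquad\partial(g\bullet y)=g\bullet\partial y+[L(g),g\bullet y].
\end{equation}

\begin{lemma}\label{gen}
Let $f:\p(\kk)\to\lf(\kk)$ be a limit of isomorphisms $\p_F(\kk)\to\lf_F(\kk)$ which induce the identity on graded algebras. If $\mathfrak a=f(\p^T(\kk))$ is contained in $\g^T(\kk)$, or is stable under $\partial$, then $\mathfrak a=\g^T(\kk)$.
\end{lemma}

\begin{proof}
Both subalgebras are closed, so we may work in a finite quotient with $F\supset R_T$. A family which spans the abelianisation of a nilpotent Lie algebra generates it. Since $H_1(P_T)$ is generated by the meridians, $\mathfrak a$ is generated by $|R_T|$ elements with leading terms $\tg_r$, $r\in R_T$. In the first case these elements generate $\g^T$. In the second case $\mathfrak a$ is graded, so it contains these $\tg_r$. They are independent modulo $[\mathfrak a,\mathfrak a]$, which has codimension at most $|R_T|$, so they generate $\mathfrak a$.
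\end{proof}

We now transport everything to $\p(\C)$, by setting
$$
\nabla=\varphi^{-1}\partial\varphi,\qquad\kappa(b)=\varphi^{-1}L(\Phi(b)),\qquad\eta_T=\varphi^{-1}L(g_T).
$$
On each finite quotient, $\nabla$ is a derivation which acts by $n$ on $\gr_n$. From (\ref{L}) we get
\begin{equation}\label{coc}
\kappa(bb')=\kappa(b)+b\bullet\kappa(b'),\qquad\nabla(b\bullet y)=b\bullet\nabla y+[\kappa(b),b\bullet y].
\end{equation}
Lemmas \ref{face} and \ref{gen} give $\varphi(\p^T(\C))=g_T\bullet\g^T(\C)$. For $b\in B_T$ we also have
$$L(\Phi(b))=L(g_T)+g_T\bullet L(\Phi^T(b))-\Phi(b)\bullet L(g_T).$$
Therefore
\begin{equation}\label{par}
(\nabla-\ad\eta_T)\,\p^T\subset\p^T,\qquad\kappa(b)-\eta_T+b\bullet\eta_T\in\p^T\quad(b\in B_T).
\end{equation}
Conditions (\ref{coc}) and (\ref{par}) are linear in $(\nabla,\kappa,\eta_T)$ and are defined over $\Q$.

\subsection{Descent}

Fix a $\Q$-linear map $\varpi:\C\to\Q$ with $\varpi(1)=1$, the same for all Coxeter systems. Applied to the coefficients in each finite quotient, it gives a map $\varpi:\p(\C)\to\p(\Q)$. This map commutes with $B$ and with brackets by rational elements, and it sends $\p^T(\C)$ to $\p^T(\Q)$. Hence
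$$
\nabla'=\varpi\circ\nabla|_{\p(\Q)},\qquad\kappa'=\varpi\circ\kappa,\qquad\eta_T'=\varpi(\eta_T)
$$
satisfy (\ref{coc}) and (\ref{par}) over $\Q$. On each finite quotient, $\nabla'$ is again a derivation acting by $n$ on $\gr_n$. Its eigenspaces form a Lie algebra grading which splits the lower central series, and the transition maps preserve these gradings. We obtain an isomorphism $\iota:\p(\Q)\to\lf(\Q)$ which induces the identity on the graded finite quotients and satisfies $\iota\nabla'=\partial\iota$.

Let $\Psi(b)$ be the unique element of $(\exp\lf(\Q))\,\pi(b)$ such that $L(\Psi(b))=\iota\kappa'(b)$. We write $\Psi^A$ for the map $\Psi$ of a spherical or affine system $(W_A,A)$, using the second situation of \S\ref{compl} when $A$ is affine.

\begin{prop}\label{descent}
The map $\Psi:B\to W\ltimes\exp\lf(\Q)$ is a fundamental morphism, with all $\la_s=1$. For every spherical $T\subset S$, its restriction to $B_T$ is conjugate to $\Psi^T$ by an element of $\exp\lf(\Q)$. Moreover $\Psi^T$ is the product of the $\Psi^{T_i}$, where the $T_i$ are the components of the diagram of $T$.
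\end{prop}

\begin{proof}
By the second formulas of (\ref{L}) and (\ref{coc}), the automorphism $y\mapsto\Psi(b)^{-1}\bullet\iota(b\bullet\iota^{-1}y)$ commutes with $\partial$. It acts on each finite quotient, and induces the identity on its graded algebra. So it is the identity, and $\iota(b\bullet y)=\Psi(b)\bullet\iota y$. The first formulas now give $L(\Psi(bb'))=L(\Psi(b)\Psi(b'))$. Thus $\Psi$ is a morphism.

Let $g\in\exp\lf(\Q)$ satisfy $L(g)=\iota\eta'_T$. By (\ref{L}) and (\ref{par}), the subalgebra $g^{-1}\bullet\iota\p^T(\Q)$ is stable under $\partial$. By Lemma \ref{gen} it equals $\g^T(\Q)$. For $b\in B_T$ it follows that
$$
L(g^{-1}\Psi(b)g)=g^{-1}\bullet\iota\big(\kappa'(b)-\eta'_T+b\bullet\eta'_T\big)\in\g^T(\Q).
$$
So $g^{-1}\bullet\Psi(b)$ lies in $W_T\ltimes\exp\g^T(\Q)$ and is fixed by $p^T$. This means that
$$\Psi(b)=(g\,p^T(g)^{-1})\bullet p^T\Psi(b).$$

The restriction map $E\to V_T^*$ is a $W_T$-equivariant affine surjection which preserves base points. It gives a homotopy equivalence from $X_{R_T}$ to the hyperplane complement of $W_T$, compatible with the forms $\Omega$. So the components of $\varphi$, $\nabla$ and $\kappa|_{B_T}$ at $F=R_T$ are the corresponding data of $(W_T,T)$. As we use the same $\varpi$, we get $p^T\Psi|_{B_T}=\Psi^T$. This proves the assertion on restrictions.

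In rank one the data are already rational, so $\Psi^{\{s\}}(\sigma_s)=se^{\tg_s}$. This gives the fundamental condition. Finally, $W_T\ltimes\exp\g^T(\Q)$ is the direct product of the groups attached to the $T_i$. For $s\in T_i$, the element $\Psi^T(\sigma_s)$ is conjugate to $se^{\tg_s}$, so it lies in the factor of $T_i$. Hence it equals $p^{T_i}\Psi^T(\sigma_s)=\Psi^{T_i}(\sigma_s)$.
\end{proof}

Taking $E=V^*$ and extending scalars proves part (1) of the theorem.

\section{Separated systems}\label{glue}

\subsection{Extreme points}

We shall build a fundamental morphism by adding one generator at a time. The next proposition, proved in the appendix, specifies which generators of a subset $A$ may be added last.

\begin{prop}\label{extreme}
Let $(W,S)$ be separated. One can attach to each $A\subset S$ a subset $\ex(A)\subset A$ with the following properties.
\begin{itemize}
\item[(E1)] If $A'\subset A$, then $\ex(A)\cap A'\subset\ex(A')$.
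\item[(E2)] If $A$ has a connected diagram and is not a clique, then no block contained in $A$ contains two elements of $\ex(A)$.
\item[(E3)] If $A$ is not a clique and $K\subset A$ is a clique, then $\ex(A)\not\subset K$.
\end{itemize}
\end{prop}

\subsection{Gluing}

\begin{prop}\label{suff}
Let $(W,S)$ be separated. If all blocks are spherical (resp.\ spherical or affine), there is a fundamental morphism with values in $\g(\Q)$ (resp.\ $\gb(\Q)$), with all $\la_s=1$.
\end{prop}

\begin{proof}
Let $G$ be $\exp\g(\Q)$ (resp.\ $\exp\gb(\Q)$), and let $G_A$ be the image in $G$ of the corresponding group of $(W_A,A)$. By induction on $|A|$, we construct morphisms $\phi_A:B_A\to W_A\ltimes G_A$ and elements $a_{A,j}\in G_A$, for $j\in\ex(A)$, such that:
\begin{itemize}
\item[(G1)] $\phi_A(\sigma_s)$ is conjugate to $se^{\tg_s}$ by an element of $G_A$;
\item[(G2)] $\phi_A(\sigma_s)=a_{A,j}\bullet\phi_{A-j}(\sigma_s)$ for $s\in A-j$;
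\item[(G3)] $a_{A,i}\,a_{A-i,j}=a_{A,j}\,a_{A-j,i}$ if $i,j\in\ex(A)$ lie in no common block contained in $A$.
\end{itemize}
Condition (G3) makes sense by (E1). There is nothing to do for $A=\emptyset$.

\emph{Suppose that the diagram of $A$ is disconnected.} Let $A(j)$ be the component of $j$. Put $\phi_A(\sigma_s)=\phi_{A(s)}(\sigma_s)$ and $a_{A,j}=a_{A(j),j}$, which is allowed by (E1). By \S\ref{inf}, the groups attached to different components commute. This shows that $\phi_A$ is a morphism. It also gives (G2) and (G3) when the two indices lie in different components. The other cases hold by induction.

\emph{Suppose that $A$ is a block.} Put $\phi_A=\Psi^A$. Each $A-j$ is spherical, and $\phi_{A-j}=\Psi^{A-j}$ by the last assertion of Proposition \ref{descent}. The same proposition gives (G1), and elements $a_{A,j}$ satisfying (G2). Condition (G3) is empty.

\emph{Suppose that the diagram of $A$ is connected and that $A$ is not a clique.} For distinct $i,j\in\ex(A)$ put $c_{ij}=a_{A-i,j}\,a_{A-j,i}^{-1}$, and put $c_{ii}=1$. Then $c_{ji}=c_{ij}^{-1}$. Let $i,j,l\in\ex(A)$ be distinct. By (E2), condition (G3) applies to $j,l$ in $A-i$, so we may put
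$$
e_i=a_{A-i,j}\,a_{A-i-j,l}=a_{A-i,l}\,a_{A-i-l,j}.
$$
Define $e_j$ and $e_l$ in the same way. Then $c_{ij}=e_ie_j^{-1}$, and similarly for the other two pairs. Hence $c_{ij}c_{jl}=c_{il}$.

By (E3) we can fix $j_0\in\ex(A)$. Put $a_{A,j}=c_{j_0j}$. Then $a_{A,i}c_{ij}=a_{A,j}$, which is (G3) for all distinct $i,j\in\ex(A)$. For $s\in A$, choose $j\in\ex(A)-s$ by (E3), and define $\phi_A(\sigma_s)$ by (G2). If $i$ is another choice, the two values are
$$
(a_{A,j}\,a_{A-j,i})\bullet\phi_{A-i-j}(\sigma_s)\quad\text{and}\quad(a_{A,i}\,a_{A-i,j})\bullet\phi_{A-i-j}(\sigma_s),
$$
and these agree. So (G1) and (G2) hold. If $m_{ss'}<\infty$, then (E3) gives $j\in\ex(A)\setminus\{s,s'\}$, and the braid relation of $s$ and $s'$ for $\phi_A$ follows from that for $\phi_{A-j}$. This completes the induction, and $\phi_S$ is the required morphism.
\end{proof}

This proves that the conditions in parts (2) and (3) of the theorem are sufficient.

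\subsection{Vassiliev invariants}\label{vass}

Let $J$ be the kernel of $\kk B\to\kk W$. It is generated by the $\sigma_s-\sigma_s^{-1}$, so its powers form the Vassiliev filtration.

\begin{ccor}
If $(W,S)$ is separated and all blocks are spherical, then $\phi_S$ induces an isomorphism $\varprojlim\kk B/J^n\to\mathfrak B(\kk)$.
\end{ccor}

\begin{proof}
If $\mu$ is a meridian of $H_r$, the class $y_r$ of $\mu-1$ in $J/J^2$ depends only on $r$. These classes are permuted by $W$, and together with $W$ they generate $\gr_J\kk B$. For $m=m_{ss'}<\infty$, the element $(\sigma_s\sigma_{s'})^m$ is central in $B_{\{s,s'\}}$, and its class is the sum of the $y_r$, $r\in R_{\{s,s'\}}$. So the $y_r$ satisfy (\ref{rel}). Hence $\tg_r\mapsto y_r/2$ defines a surjection $\kk W\ltimes\mathsf U(\g\otimes\kk)\to\gr_J\kk B$. The map $\gr\phi_S$ is a left inverse of it, so both are isomorphisms.
\end{proof}

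\section{Obstructions}\label{obs}

\subsection{The dihedral obstruction}\label{dih}

Let $s,s'\in S$ with $3\le m=m_{ss'}<\infty$, and let $D=R_{\{s,s'\}}$. Let $\tg_1,\dots,\tg_m$ be the generators attached to $s,\,ss's,\,\dots,\,s'$, in this order. The Lie algebra $\g_D$ is the product of the line spanned by $\mathsf T=\sum\tg_i$ and of the free Lie algebra on any $m-1$ of the $\tg_i$.

\begin{lemma}\label{ranktwo}
Let $g,g'\in\exp\g_D(\kk)$ satisfy $g^{-1}g'\equiv e^{c\tg_s}e^{c'\tg_{s'}}$ for some $c,c'\in\kk$, and let $\la,\la'\in\kk^\times$. Then $g\bullet(se^{\la\tg_s})$ and $g'\bullet(s'e^{\la'\tg_{s'}})$ do not satisfy the braid relation.
\end{lemma}

\begin{proof}
Suppose that they do. Conjugating by the inverse of $ge^{c\tg_s}\equiv g'e^{-c'\tg_{s'}}$, we see that $se^{\la\tg_s}$ and $s'e^{\la'\tg_{s'}}$ satisfy it up to degree 2. If $m$ is odd, degree 1 gives $\la=\la'$. For any $m$ the relation then reads
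$$
e^{\la_1\tg_1}\cdots e^{\la_m\tg_m}\equiv e^{\la_m\tg_m}\cdots e^{\la_1\tg_1},
$$
where the $\la_i$ alternate, with $\la_1=\la$ and $\la_2=\la_m=\la'$. Thus $\sum_{i<j}\la_i\la_j[\tg_i,\tg_j]=0$. Substitute $\tg_m=\mathsf T-\tg_1-\dots-\tg_{m-1}$. The coefficient of $[\tg_1,\tg_2]$ becomes $\la_1\la_2-\la_1\la_m+\la_2\la_m=\la'^2\neq0$, a contradiction.
\end{proof}

\subsection{Chains of reflections}

\begin{definition}
Let $D$ be a finite pencil with at least three elements. A reflection is \emph{$D$-small} if it is not in $D$ and crosses at most one element of $D$. A \emph{chain around $D$} is a sequence $a_1,\dots,a_n$ of $D$-small reflections such that consecutive terms are equal or cross, and such that $a_1$ and $a_n$ cross two different elements of $D$.
\end{definition}

\begin{prop}\label{chain}
If there is a chain around some pencil, there is no fundamental morphism with values in $\gb(\kk)$.
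\end{prop}

\begin{proof}
\emph{Position of the chain.} After conjugating the chain, we may assume that $D=R_{\{s,s'\}}$ as in \S\ref{dih}. Take $n$ minimal. Then $n\ge2$, consecutive terms are distinct, and $a_2,\dots,a_{n-1}$ cross no element of $D$. In particular, no element of $D$ crosses two consecutive terms.

Choose $y_i\in H_{a_i}\cap H_{a_{i+1}}\cap I$ for $1\le i<n$. These points, and the segments $[y_{i-1},y_i]\subset H_{a_i}$, avoid the hyperplanes of $D$. So they lie in one of the sectors which these hyperplanes cut out of $I$. After conjugating the chain by $W_{\{s,s'\}}$, we may assume that this is the sector $\Sigma$ where $\alpha_s,\alpha_{s'}>0$. The convex set $H_{a_1}\cap I$ meets $\Sigma$ and exactly one hyperplane of $D$. It therefore meets the boundary of $\Sigma$, at a point where exactly one root of $D$ vanishes and the others are positive. The same holds for $a_n$. Reversing the chain if necessary, we may assume that $a_1$ crosses $s$ and that $a_n$ crosses $s'$.

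\emph{Commuting meridians.} Let $F\supset D$ be finite and let $r\in F$. Consider the convex set of points of $H_r\cap I$ at which the other roots of $F$ are positive. If it is nonempty, we go straight from $x_0$ towards one of its points, turn once around $H_r$, and come back. This gives a well-defined meridian $\mu_r\in\pi_1(M_F)$, compatible with shrinking $F$. The elements $\mu_s$ and $\mu_{s'}$ are the images of $\sigma_s^2$ and $\sigma_{s'}^2$.

Suppose that $H_r\cap H_{r'}\cap I$ contains a point at which the other roots of $F$ are positive. Then $\mu_r$ and $\mu_{r'}$ are defined, and they commute because the local fundamental group at this point is $\Z^2$. This applies to the pairs $(s,a_1)$, $(a_i,a_{i+1})$ and $(a_n,s')$, where each time $F$ is the union of $D$ and the pair.

Suppose now that $\psi$ is a fundamental morphism with values in $\gb(\kk)$. It sends each meridian of $H_r$ to a conjugate of some $e^{2\la\tg_r}$, $\la\ne0$. By \S\ref{defs}, it induces compatible morphisms $\psi_F:\pi_1(M_F)\to\exp\g_F(\kk)$.

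Put $\ug_i=\tg_{a_i}$. For the sets $F$ above, $\g_F$ is obtained from $\g_D$ by adjoining one or two of the $\ug_i$, subject only to the relevant relations among
$$
[\tg_s,\ug_1]=0,\qquad[\ug_i,\ug_{i+1}]=0,\qquad[\ug_n,\tg_{s'}]=0.
$$
So $\g_F$ is graded by the degree in each $\ug_i$. The element $\log\psi_F(\mu_{a_i})$ has degree at least 1 in $\ug_i$. Its part of total degree 1 in the $\ug$'s is a nonzero multiple of $g_i\bullet\ug_i$, for some $g_i\in\exp\g_D(\kk)$. This part is determined by the case $F=D\cup\{a_i\}$, so we may choose $g_i$ independently of $F$. Let $\A$ be the completed enveloping algebra of $\g_D\otimes\kk$, and $\epsilon$ its augmentation.

\emph{The two ends.} Write $p_D\psi(\sigma_s)=g_0\bullet(se^{\la\tg_s})$, and put $y=(g_1^{-1}g_0)\bullet\tg_s$. In degree 1 in $\ug_1$, the commutation of $\mu_s$ and $\mu_{a_1}$ gives $y\ug_1=\ug_1y$. On this degree, the rule $x\ug_1z\mapsto\epsilon(x)z$, for $x,z\in\A$, defines a linear map to $\A/\tg_s\A$. Applying it, we get $y\in\tg_s\A$. By the Poincar\'e--Birkhoff--Witt theorem, a Lie element of $\tg_s\A$ is a multiple of $\tg_s$. So $y=\tg_s$. The centraliser of $\tg_s$ in $\g_D(\kk)$ is $\kk\tg_s+\kk\mathsf T$, and it is fixed by $s$. The same argument applies at the other end, whence
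\begin{equation}\label{ends}
p_D\psi(\sigma_s)=g_1\bullet(se^{\la\tg_s}),\qquad p_D\psi(\sigma_{s'})=g_n\bullet(s'e^{\la'\tg_{s'}}).
\end{equation}

\emph{The links.} Let $1\le i<n$ and $f=g_i^{-1}g_{i+1}$. In bidegree $(1,1)$, the commutation of $\mu_{a_i}$ and $\mu_{a_{i+1}}$ gives
$$
\ug_i\,f\,\ug_{i+1}\,f^{-1}=f\,\ug_{i+1}\,f^{-1}\,\ug_i.
$$
Let $N_i\subset\A$ be the sum of $\tg_s\A$, included only if $i=1$, and of $\A\tg_{s'}$, included only if $i+1=n$. The rules
$$
x\,\ug_i\,y\,\ug_{i+1}\,z\mapsto\epsilon(x)\epsilon(z)\,y,\qquad x\,\ug_{i+1}\,y\,\ug_i\,z\mapsto0\qquad(x,y,z\in\A)
$$
define a linear map from bidegree $(1,1)$ to $\A/(\kk+N_i)$. Indeed, the multiples of the relation $[\ug_i,\ug_{i+1}]$ are sent to $\kk$, and those of the other two relations to $N_i$. Applying this map, we get $f\in1+N_i$. Multiplying over $i$ gives
$$
g_1^{-1}g_n\in1+N,\qquad N=\tg_s\A+\A\tg_{s'}.
$$

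The degree 1 part of $g_1^{-1}g_n$ is therefore some $c\tg_s+c'\tg_{s'}$. The grouplike element $e^{-c\tg_s}g_1^{-1}g_ne^{-c'\tg_{s'}}$ still lies in $1+N$, and it has no term of degree 1. Its degree 2 part $\zeta$ is thus a Lie element of $N$. Modulo $\mathsf T$, the algebra $\A$ is free on generators $e_1=\tg_s$, $e_2=\tg_{s'}$, $e_3,\dots,e_{m-1}$. There $\zeta=\sum\zeta_{pq}e_pe_q$, where $\zeta_{pq}=-\zeta_{qp}$, and $\zeta_{pq}=0$ if $p\ne1$ and $q\neq2$. Any two distinct indices can be ordered so that $p\neq1$ and $q\ne2$. Hence $\zeta=0$ and $g_1^{-1}g_n\equiv e^{c\tg_s}e^{c'\tg_{s'}}$. Together with (\ref{ends}), this contradicts Lemma \ref{ranktwo}.
\end{proof}

\subsection{Case of an indefinite block}\label{indef}

Let $U$ be a minimal non-spherical clique, and $\mathbb X\subset V_U^*$ its Euclidean or hyperbolic space. Choose $s,s'\in U$ with $m_{ss'}\ge3$. Put $D=R_{\{s,s'\}}$ and $Y=H_s\cap H_{s'}\cap\mathbb X$. In a plane orthogonal to $Y$, take the circular arc of radius $\varrho$, centred on $Y$, which runs from $H_s$ to $H_{s'}$ in the sector $\alpha_s,\alpha_{s'}\ge0$. Move it slightly into general position, keeping its ends on these two hyperplanes. The chambers it meets give a sequence $w_0,\dots,w_q$ in $W_U$ with $w_{i-1}^{-1}w_i\in U$. There are $v,v'\in U$ such that
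\begin{equation}\label{gal}
sw_0=w_0v,\quad\ell(sw_0)>\ell(w_0),\qquad s'w_q=w_qv',\quad\ell(s'w_q)>\ell(w_q),
\end{equation}
where $\ell$ is the length. We call this sequence a \emph{gallery of radius $\varrho$}.

\begin{lemma}\label{hyp}
If some block $K$ is neither spherical nor affine, there is a chain.
\end{lemma}

\begin{proof}
Take $U\subset K$ and $s,s',D$ as above. For $\xi\in V$ put $\|\xi\|=\max(|(\xi,\alpha_s)|,|(\xi,\alpha_{s'})|)$. Any two roots of $D$ span the plane of $\alpha_s$ and $\alpha_{s'}$. So there is $c>1$ such that every reflection $r$ with $\|\alpha_r\|\ge c$ is $D$-small.

There is $\xi\in V_K$ such that $o=(\xi,\cdot)|_{V_U}$ is a point of $\mathbb X$. In the hyperbolic case this holds because $V_U$ is nondegenerate. In the affine case $U\neq K$ and the diagram of $K$ is connected. So $(\alpha_u,\delta)\neq0$ for some $u\in K\setminus U$, and we take for $\xi$ a multiple of $\alpha_u$.

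For $w\in W_U$ we have $\|w\xi\|=\max(|\alpha_s(wo)|,|\alpha_{s'}(wo)|)$. This tends to infinity with the distance from $wo$ to $Y$. Since chambers are compact, a gallery of large enough radius satisfies $\max_{u\in K}\|w_i\alpha_u\|\ge3c$ for every $i$.

Let $Z_i$ be the set of $D$-small reflections in $w_i\bullet K$. It is nonempty. Since $K$ is a clique, any two distinct elements of $w_i\bullet K$ cross. In particular, by (\ref{gal}), the elements of $Z_0$ cross $s$ and those of $Z_q$ cross $s'$. It remains to link $Z_i$ to $Z_{i+1}$. Write $w=w_i$ and $w_{i+1}=wx$ with $x\in U$. If $\|w\alpha_x\|\geq c$, then $w\bullet x\in Z_i\cap Z_{i+1}$. Otherwise choose $u\in K$ with $\|w\alpha_u\|\ge3c$. Then
$$
\|wx\alpha_u\|=\|w\alpha_u+2\cos(\pi/m_{ux})\,w\alpha_x\|\ge c.
$$
So $w\bullet u\in Z_i$ and $wx\bullet u\in Z_{i+1}$. Both lie in the finite pencil $w\bullet R_{\{u,x\}}$, so they are equal or cross.
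\end{proof}

\subsection{Case of a non-separated system}\label{nonsep}

Suppose that $(W,S)$ is not separated. Let $U$ be a block of least size for which there is a connected set $C\subset S\setminus\St(U)$ containing a neighbour of each element of $U$. Then $|U|\ge2$. Call $j\in U$ \emph{removable} if $U-j$ is a block. By minimality, every such set $C$ meets $\St(U-j)$ for every removable $j$.

Fix a removable $j$ and a shortest path $z_1,\dots,z_n$ in $C$ from $\St(U-j)$ to $\St(j)$. Then $n\ge2$, only $z_1$ lies in $\St(U-j)$, and only $z_n$ lies in $\St(j)$. This path is itself a possible set $C$. So for any other removable $i$ it meets $\St(U-i)$, necessarily at $z_n$. Thus $i$ is the only element of $U$ not adjacent to $z_n$. The diagram of $U$ therefore has just two vertices whose removal leaves it connected. It is consequently linear, with consecutive vertices $j,s_1,\dots,s_p=i$.

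If $z_l$ is the last term adjacent to $i$, then $j,i,z_l,\dots,z_n$ is a chordless cycle of length at least 4. In particular, a system whose graph $\Gamma$ is chordal is separated.

\begin{lemma}\label{sep}
If all blocks are spherical or affine and $(W,S)$ is not separated, there is a chain.
\end{lemma}

\begin{proof}
We keep the notation above. The element $w=s_p\cdots s_2$ fixes $\alpha_j$. The root $\beta=w\alpha_{s_1}$ equals $\sum c_l\alpha_{s_l}$, where $c_1=1$ and $c_{l+1}=2\cos(\pi/m_{s_ls_{l+1}})\,c_l\ge1$. Let $r$ be its reflection, and put $D=w\bullet R_{\{j,s_1\}}$. This finite pencil has at least three elements. Its roots other than $\alpha_j$ and $\beta$ have the form $x\alpha_j+y\beta$ with $x,y\ge1$.

Let $z\in S\setminus U$, and let $\gamma$ be a positive root of $W_U$ with a coefficient $\geq1$ at some vertex not adjacent to $z$. Then $(\gamma,\alpha_z)\le-1$. It follows that, among the elements of $D$, $z_n$ crosses only $j$, the terms $z_2,\dots,z_{n-1}$ cross none, and $z_1$ crosses at most $r$. If $z_1$ crosses $r$, then $z_1,\dots,z_n$ is a chain.

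Otherwise $U'=(U-j)\cup\{z_1\}$ is a non-spherical block. It is therefore affine, with $|U'|\geq3$, and the mirrors of $r$ and $z_1$ are parallel. Take a family of parallel mirrors of $W_{U'}$ in another direction. Up to sign their roots are $\gamma+\nu\delta$, with $\nu$ in an unbounded set. Each of these reflections crosses $r$ and $z_1$. We have $(\delta,\beta)=0$ and $(\delta,\alpha_j)\neq0$. So for large $|\nu|$ the reflection $a$ in $\gamma+\nu\delta$ is not in $D$ and crosses no element of $D$ other than $r$. Then $a,z_1,\dots,z_n$ is a chain.
\end{proof}

Proposition \ref{chain} and Lemmas \ref{hyp} and \ref{sep} show that the condition in part (2) of the theorem is necessary.

\subsection{Case of an affine block}

A fundamental morphism with values in $\g(\kk)$ gives one with values in $\gb(\kk)$. So the following proposition completes the proof of part (3), and of the theorem.

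\begin{prop}
If some block $U$ is affine, there is no fundamental morphism with values in $\g(\kk)$.
\end{prop}

\begin{proof}
Let $\psi$ be such a morphism, with $\psi(\sigma_u)=g_u\bullet(ue^{\la_u\tg_u})$. Let $\mathcal F\subset\exp\g(\kk)$ be the finite set of the elements $g_u^{\pm1}$ and $\psi(\sigma_u^{\pm1})u$, for $u\in U$. Up to degree 2 these elements involve only finitely many generators, say the $\tg_r$ with $r\in F_0$.

The block $U$ is a minimal non-spherical clique. Take $s,s',D$ and a gallery $w_0,\dots,w_q$ of radius $\varrho$ as in \S\ref{indef}. Let $\sigma_w\in B$ be the lift of a reduced expression of $w$, and write $\psi(\sigma_{w_i})=f_iw_i$. Since $\sigma_{w_i}=\sigma_{w_{i-1}}\sigma_u^{\pm1}$ for some $u\in U$, we have $f_{i-1}^{-1}f_i\in w_{i-1}\bullet\mathcal F$. By (\ref{gal}), $\sigma_s=\sigma_{w_0}\bullet\sigma_v$ and $\sigma_{s'}=\sigma_{w_q}\bullet\sigma_{v'}$. Hence
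$$
\psi(\sigma_s)=g\bullet(se^{\la_v\tg_s}),\qquad\psi(\sigma_{s'})=g'\bullet(s'e^{\la_{v'}\tg_{s'}}),
$$
where $g=f_0\,(w_0\bullet g_v)$ and $g'=f_q\,(w_q\bullet g_{v'})$. Thus $g^{-1}g'$ is a product of elements of the sets $w_i\bullet\mathcal F$, taken in the order of the gallery.

Up to degree 2, the image under $p_D$ of an element of $w_i\bullet\mathcal F$ involves only the $\tg_r$ with $r\in D\cap(w_i\bullet F_0)$. The mirror of such an $r$ passes within a distance of the chamber $w_i$ that is bounded independently of $\varrho$. For large $\varrho$, this forces $r=s$ on the first half of the arc and $r=s'$ on the second half. Therefore $p_D(g^{-1}g')\equiv e^{c\tg_s}e^{c'\tg_{s'}}$ for some $c,c'\in\kk$. This contradicts Lemma \ref{ranktwo}.
\end{proof}

\section{Appendix: extreme points of a separated system}

We prove Proposition \ref{extreme}. Throughout, $(W,S)$ is separated. For $C\subset S$, let $N(C)$ be the set of vertices outside $C$ which have a neighbour in $C$. For a block $U$ and $v\notin\St(U)$, let $C(U,v)$ be the connected component of $v$ in $S\setminus\St(U)$. By hypothesis $U\setminus N(C(U,v))$ is nonempty. For any $u$ in this set,
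\begin{equation}\label{comp}
C(U,v)=C(u,v),
\end{equation}
because $C(U,v)$ avoids $\St(u)$ and $\St(U)\subset\St(u)$. For $A\subset S$ put $A^+=A\cup\St(A)$.

\begin{lemma}\label{end}
Let $\tau\in A$ with $A\not\subset\St(\tau)$. Let $C$ be maximal among the sets $C(x,\tau)$, $x\in A\setminus\St(\tau)$, and put $A'=A\setminus(C\cup N(C))$.
\begin{enumerate}
\item The set $A'$ is nonempty and disjoint from $\St(\tau)$, and $N(C)\subset\St(A')$.
\item If a block $U\subset A^+$ meets $A'$, then
$$
C(U,\tau)=C,\qquad A\setminus\St(U)\subset C\cup A',\qquad U\setminus N(C)\subset A',\qquad U\subset(A')^+.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $C=C(x,\tau)$ then $x\in A'$. Also $\St(\tau)\subset C\cup N(C)$. For $v\in A'$ the set $C$ avoids $\St(v)$, so $C\subset C(v,\tau)$. By maximality these sets are equal, whence $N(C)\subset\St(v)$. This proves (1).

Let $j\in U\cap A'$. Then $\tau\notin\St(U)$ and $C(U,\tau)\supset C(j,\tau)=C$. Note that an element of $A^+$ outside $\St(\tau)$ belongs to $A$. So (\ref{comp}) gives $C(U,\tau)=C(u,\tau)$ for some $u\in A\setminus\St(\tau)$, and $C(U,\tau)=C$ by maximality. Hence $N(C)\subset\St(U)$, which gives the second assertion. An element of $U\setminus N(C)$ lies outside $C$ and outside $\St(\tau)$, so it belongs to $A'$. The last assertion follows from this and (1).
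\end{proof}

\begin{lemma}\label{order}
There is a total order on $S$ with the following property. If $U$ is a block, $v\notin\St(U)$ and $v<\max U$, then $\max U\notin N(C(U,v))$.
\end{lemma}

\begin{proof}
We claim that every nonempty $A\subset S$ contains an element $j$ such that $j\notin N(C(U,v))$ for every block $U\subset A^+$ containing $j$ and every $v\in A\setminus\St(U)$. We argue by induction on $|A|$. If $A$ is a clique there is no such $v$, and any $j$ will do. Otherwise apply Lemma \ref{end}, and take the element $j$ provided for the smaller set $A'$. Let $U$ and $v$ be as in the claim. If $v\in C$, then $C(U,v)=C$ and $j\notin N(C)$. If not, then $v\in A'$ and $U\subset(A')^+$, so the induction hypothesis applies. This proves the claim.

Now take as largest element of $S$ an element $j$ given by the claim for $S$, as next largest one given by the claim for $S-j$, and so on.
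\end{proof}

\begin{proof}[Proof of Proposition \ref{extreme}]
Fix an order as in Lemma \ref{order}. Let $\ex(A)$ be the set of those $j\in A$ such that
\begin{equation}\label{defex}
j=\max\big(U\setminus N(C(U,v))\big)
\end{equation}
for every block $U\subset A$ containing $j$ and every $v\in A\setminus\St(U)$. The right-hand side does not depend on $A$, so (E1) holds.

Suppose that a block $U\subset A$ contains two elements of $\ex(A)$. We may take $U$ maximal among the blocks contained in $A$. Equation (\ref{defex}) cannot hold for both elements, so $A\subset\St(U)$. By maximality, every element of $A\setminus U$ then commutes with $U$. If the diagram of $A$ is connected, it follows that $A=U$ is a clique. This proves (E2).

Let $A$ and $K$ be as in (E3). Choose $\tau\in A$ with $A\not\subset\St(\tau)$, taking $\tau\in K$ if possible. In either case $K\subset\St(\tau)$. Apply Lemma \ref{end} and put $j=\max A'$. Then $j\notin K$. We check (\ref{defex}) for a block $U\subset A$ containing $j$ and for $v\in A\setminus\St(U)$.

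If $v\in C$, then $j\in U\setminus N(C)\subset A'$, and (\ref{defex}) holds. Otherwise $v\in A'$. Then $v$ is adjacent to every element of $N(C)$, so
$$
U\setminus N(C(U,v))\subset U\setminus N(C)\subset A'.
$$
Moreover $v<j\le\max U$. By Lemma \ref{order}, $\max U$ belongs to the left-hand set, hence to $A'$. So $\max U=j$, and (\ref{defex}) holds again. Thus $j\in\ex(A)\setminus K$.
\end{proof}

\end{document}
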